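\documentclass[oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Spectral convergence of proximity graphs]{A short proof of the spectral convergence of proximity graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burago, Ivanov and Kurylev that compares
the spectrum of a closed Riemannian manifold with that of a proximity graph on an
epsilon-net. The proof applies one scalar inequality to the generator of the
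geodesic flow. It needs no interpolation map and gives a smaller error term.
\end{abstract}

\maketitle

\section{Introduction}

The low spectrum of a Riemannian manifold can be read from very little
information. It is enough to know a dense finite set of points, the share of
volume that each point represents, and which pairs of points are close to each
other. Fujiwara \cite{Fu} compared the spectra of separated nets with that of the
manifold up to factors depending on the dimension, and Belkin and Niyogi \cite{BN}
obtained convergence for random samples. Burago, Ivanov and Kurylev \cite{BIK}
proved convergence for arbitrary nets, with an error bound whose constant depends
on the dimension alone.

The proof in \cite{BIK} carries test functions between the manifold and the graph
by two maps, discretization and interpolation, and estimates the effect of each map
on norms and energies. This scheme has become the standard one. It has been adapted
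to random graphs \cite{GGHS}, to manifolds with boundary \cite{Lu}, to Ricci
curvature bounds \cite{BM,In}, and most recently to the Steklov problem \cite{AB}.
Related problems have been treated by semiclassical analysis \cite{LM}, by
comparison of Gaussian weights with the heat kernel \cite{CW,BP}, and by multiscale
Poincar\'e inequalities \cite{GLV}. These methods concern continuous random walks or
random samples, and their constants depend on the manifold.

The purpose of this note is to prove the main theorem of \cite{BIK} without
carrying functions from one space to the other. Apart from volume comparison, we
use three textbook facts: Liouville's theorem, the spectral theorem for a unitary
group, and Bochner's formula. No result of \cite{BIK} is assumed.

\subsection*{The construction}
The setting is that of \cite{BIK}. We write $\M=\M_n(K,D,i_0)$ for the set of closed
connected Riemannian $n$-manifolds with sectional curvatures in $[-K,K]$, diameter
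at most $D$, and injectivity radius at least $i_0$. Fix $M\in\M$, with distance $d$.

\begin{definition}\label{d:approx}
A set $X=\{x_1,\dots,x_N\}\subset M$ with positive weights $\mu=(\mu_i)$
\emph{$\ep$-approximates} $(M,\vol)$ if $M$ is a disjoint union of measurable
cells $V_1,\dots,V_N$ such that $\vol(V_i)=\mu_i$ and $d(x,x_i)\le\ep$ for all
$x\in V_i$.
\end{definition}

Given $\rho>0$, the graph $\Gamma=\Gamma(X,\mu,\rho)$ joins the points of $X$ at
distance less than $\rho$. Its Laplacian is
$$
 \Delta_\Gamma u(x_i)=2\kappa\sum_{j:\,d(x_i,x_j)<\rho}\mu_j\bigl(u(x_j)-u(x_i)\bigr),
 \qquad \kappa=\frac{n+2}{\nu_n\rho^{n+2}},
$$
with $\nu_n$ the volume of the Euclidean unit $n$-ball. It acts on the space
$L^2(X)$ with the norm $\|u\|^2=\sum\mu_iu(x_i)^2$, where it is self-adjoint. We
denote the eigenvalues of $-\Delta_\Gamma$ by $\la_1(\Gamma)\le\dots\le\la_N(\Gamma)$
and those of $L=-\Delta_M$ by $0=\la_1<\la_2\le\cdots$. Corresponding orthonormal
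eigenbases are denoted by $\{u_j\}$ and $\{f_j\}$.

\subsection*{Statement of the results}
The symbols $C_n$, $c_n$ and $C_{\M,k}$ stand for positive constants that depend only
on their subscripts and may change from line to line.

\begin{theorem}\label{t:main}
Let $M\in\M_n(K,D,i_0)$, let $(X,\mu)$ $\ep$-approximate $(M,\vol)$, and suppose that
\begin{equation}\label{e:standing}
 \rho<i_0/2,\qquad K\rho^2\le 1,\qquad \ep\le\rho/3 .
\end{equation}
Then for every $k\le N$,
\begin{equation}\label{e:main}
 |\la_k(\Gamma)-\la_k|\le C_n\bigl(\ep/\rho+K\rho^2+\min\{1,\rho^2\la_k\}\bigr)\la_k ,
\end{equation}
and consequently
\begin{equation}\label{e:uniform}
 |\la_k(\Gamma)-\la_k|\le C_{\M,k}(\ep/\rho+\rho^2).
\end{equation}
The condition $k\le N$ holds automatically if $\rho^2\la_k<c_n$. In particular, for
each $k$ the difference $\la_k(\Gamma)-\la_k$ tends to $0$ uniformly on $\M$ as
$\rho+\ep/\rho\to0$.
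\end{theorem}

Since $\min\{1,s^2\}\le s$ for $s\ge0$, the estimate \eqref{e:main} implies
$$
 |\la_k(\Gamma)-\la_k|\le C_n(\ep/\rho+K\rho^2)\la_k+C_n\rho\la_k^{3/2},
$$
and since $\rho<i_0/2$, one may replace $\rho^2$ by $\rho$ in \eqref{e:uniform}. Thus
Theorem~\ref{t:main} contains every assertion of \cite[Theorem~1]{BIK}. The smallness
condition on $\la_k$ imposed there is not needed.

The same inequalities control eigenfunctions. Here and below we identify
$u\in L^2(X)$ with the step function equal to $u(x_i)$ on $V_i$. This makes $L^2(X)$
a subspace of $L^2(M)$, with the same norm.

\begin{theorem}\label{t:eigenfunction}
In the setting of Theorem~\ref{t:main}, suppose that $\la_k$ is simple, and let
$\delta=\min\{1,\min_{j\ne k}|\la_j-\la_k|\}$. If
$\ep/\rho+\rho^2<C_{\M,k}^{-1}\delta$, then $\la_k(\Gamma)$ is simple and, for a
suitable sign of $u_k$,
$$
 \|u_k-f_k\|\le C_{\M,k}\,\delta^{-1}(\ep/\rho+\rho^2).
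$$
\end{theorem}

This implies \cite[Theorem~2]{BIK}; see Remark~\ref{r:PI}.

\subsection*{Remarks on the proof}
The energy of the graph is close to the normalized mean square $E_r(f)$ of the
increments of $f$ over distances below $r\approx\rho$. On a flat torus one would study
$E_r$ by the Fourier transform. On a general manifold one can still take the Fourier
transform along geodesics, that is, diagonalize the geodesic flow. Then $E_r$ becomes
a multiplier $m_r(\xi)$, with no error term, and
$$
 \xi^{-2}\le m_r(\xi)^{-1}\le\xi^{-2}+C_nr^2 .
$$
The left inequality gives the upper bound for $\la_k(\Gamma)$, and the right one
gives the lower bound.

The lower bound is the harder half of \cite{BIK}. There a step function $u$ is
smoothed by a specially chosen kernel, which calls for estimates of the mass of the
kernel, of the gradient of that mass, of the smoothing error, and of the energy of the
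result. We leave $u$ as it is and test it against the solution of $Lg=u$, so that
only $g$ is differentiated. For the upper bound, \cite{BIK} proves a Poincar\'e-type
inequality on the cells. We replace it by the observation that the graph Laplacian,
extended to $L^2(M)$, acts on $L^2(X)^\perp$ as multiplication by the degree.

\begin{remark}
Several ingredients are borrowed. The comparison of the graph energy with the energies
at scales $\rho\pm2\ep$ comes from \cite{BIK}, and so does Lemma~\ref{l:Er}(1), which
is also derived there from Liouville's theorem. Extending a graph Laplacian by means
of step functions is routine for graphons, see e.g.\ \cite{BH}, and the role of the
degree as a spectral threshold is known from \cite{LBB,BIK2}. Testing against the
derivative of a solution of the Poisson equation along a flow, and bounding the second
derivative by Bochner's formula, is a device from hypocoercivity; see \cite{DMS} and,
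for manifolds, \cite{EL}. Duality and hypocoercivity were recently used to bound the
spectral gap of the hit-and-run walk \cite{KV,LO}. What we add is
Lemma~\ref{l:Er}(2), whose leading constant is exactly $1$, and its use in place of
interpolation.
\end{remark}

\begin{remark}
Errors of order $\rho^2$ are known in related settings, with constants depending on the
manifold \cite{LM,GLV}. We do not track the growth of $C_n$ with $n$. The intermediate
propositions of \cite{BIK} do, although its main theorem does not.
\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} recalls the standard facts that we use, and
Section~\ref{sec:estimates} treats $E_r$. The upper and lower bounds for
$\la_k(\Gamma)$ are obtained in Sections \ref{sec:upper} and~\ref{sec:lower}. They are
combined at the start of Section~\ref{sec:proofs}, the rest of which concerns
eigenfunctions only.

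\section{Preliminaries}\label{sec:prelim}

We assume \eqref{e:standing} from now on and put
$$
 \sigma=\ep/\rho+K\rho^2\le 4/3 .
$$
Functions on $M$ are real-valued, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to
$L^2$, and $B_r(x)$ is the open ball.

\subsection{Volume comparison}
Let $r_0=\min\{i_0,2/\sqrt K\}$, so that $2\rho\le r_0$. For $r\le r_0$, the map
$\exp_x$ is a diffeomorphism from $\{w\in T_xM:|w|<r\}$ onto $B_r(x)$. By Rauch's
theorem its Jacobian $J_x(w)$ lies between $(\frac{\sin s}s)^{n-1}$ and
$(\frac{\sinh s}s)^{n-1}$, where $s=\sqrt K|w|\le2$. Hence, for $|w|<r\le r_0$,
\begin{equation}\label{e:jacobian}
 J_x(w)^{\pm1}\le 1+C_nKr^2,\qquad c_nr^n\le\vol B_r(x)\le C_nr^n .
\end{equation}
For $r=r_0/(2k)$, a minimizing geodesic of length $r_0$ contains the centers of $k$
disjoint balls $B_r(p_j)$. By \eqref{e:jacobian}, the functions
$\max\{r-d(p_j,\cdot),0\}$ have Rayleigh quotients at most $C_nr^{-2}$. So the minimax
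principle gives the familiar bound
\begin{equation}\label{e:apriori}
 \la_k\le C_{\M,k}.
\end{equation}

\subsection{The geodesic flow}
Equip the unit tangent bundle $SM$ with the measure $dx\,dv$, where $dv$ is the uniform
probability measure on the unit sphere of $T_xM$. We regard functions on $M$ as
functions on $SM$ independent of $v$; this preserves inner products. By Liouville's
theorem the geodesic flow $\Phi_t$ preserves $dx\,dv$, so $F\mapsto F\circ\Phi_t$ is a
strongly continuous unitary group on the complex space $L^2(SM)$. By Stone's theorem
\cite[\S VIII.4]{RS} there is a self-adjoint operator $H$ such that
$$
 F\circ\Phi_t=e^{itH}F .
$$
On smooth functions $iH$ is differentiation along the flow. In particular, every
$g\in C^\infty(M)$ lies in the domain of $H^2$, and
$$
 iHg(x,v)=d_xg(v),\qquad -H^2g(x,v)=\nabla^2_xg(v,v).
$$
The mean of a quadratic form over the unit sphere is its trace divided by $n$.
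Therefore, for $f\in L^2(M)$ and $g\in C^\infty(M)$,
\begin{equation}\label{e:H1}
 n\|Hg\|^2=\|dg\|^2,\qquad n\langle f,H^2g\rangle=\langle f,Lg\rangle .
\end{equation}
Likewise $|\nabla^2g(v,v)|^2\le|\nabla^2g(v,\cdot)|^2$, and the right-hand side has mean
$\frac1n|\nabla^2g|^2$ (Hilbert--Schmidt norm). The integrated Bochner formula
$$
 \|\nabla^2g\|^2=\|Lg\|^2-\int_M\Ric(\nabla g,\nabla g)\,dx
$$
and the bound $\Ric\ge-(n-1)K$ now give
\begin{equation}\label{e:H2}
 n\|H^2g\|^2\le\|Lg\|^2+(n-1)K\|dg\|^2 .
\end{equation}

\section{Some estimates along geodesics}\label{sec:estimates}

\begin{definition}
For $0<r\le r_0$ and $f\in L^2(M)$, let
$$
 E_r(f)=\frac{n+2}{\nu_nr^{n+2}}\int_M\int_{w\in T_xM,\ |w|<r}
 |f(\exp_xw)-f(x)|^2\,dw\,dx .
$$
\end{definition}

In polar coordinates $w=tv$ we have $dw=n\nu_nt^{n-1}dt\,dv$ and
$f(\exp_xw)=e^{itH}f(x,v)$. Since $|e^{it\xi}-1|^2=2-2\cos t\xi$, the spectral theorem
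gives
\begin{equation}\label{e:multiplier}
 E_r(f)=\frac{n(n+2)}{r^{n+2}}\int_0^r\|e^{itH}f-f\|^2\,t^{n-1}dt
 =n\langle m_r(H)f,f\rangle,
\end{equation}
where $m_r$ is the bounded continuous function
$$
 m_r(\xi)=\frac{n+2}{r^{n+2}}\int_0^r(2-2\cos t\xi)\,t^{n-1}dt .
$$
It vanishes at $\xi=0$ and is positive elsewhere.

\begin{lemma}\label{l:symbol}
For all real $\xi\ne0$ one has $\xi^{-2}\le m_r(\xi)^{-1}\le\xi^{-2}+C_nr^2$.
\end{lemma}

\begin{proof}
As $m_r(\xi)=r^{-2}m_1(r\xi)$, we may take $r=1$. The first inequality follows from
$2-2\cos s\le s^2$. The function $m_1(\xi)^{-1}-\xi^{-2}$ depends only on $n$ and is
continuous for $\xi\ne0$. It is bounded near $0$ because $m_1(\xi)=\xi^2+O(\xi^4)$. It is
bounded near infinity because $m_1(\xi)\to2(n+2)/n$ by the Riemann--Lebesgue lemma.
This proves the second inequality.
\end{proof}

\begin{lemma}\label{l:Er}
Let $f\in L^2(M)$ and $g\in C^\infty(M)$. Then
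\begin{enumerate}
\item $E_r(g)\le\|dg\|^2$;
\item $\langle f,Lg\rangle^2\le
 E_r(f)\bigl((1+C_nKr^2)\|dg\|^2+C_nr^2\|Lg\|^2\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $m_r(\xi)\le\xi^2$, \eqref{e:multiplier} and \eqref{e:H1} give
$E_r(g)\le n\|Hg\|^2=\|dg\|^2$.

(2) Factor $\xi^2=p(\xi)q(\xi)$, where $p=\sqrt{m_r}$ and $q(0)=0$.
Lemma~\ref{l:symbol} says that $q(\xi)^2\le\xi^2+C_nr^2\xi^4$; in particular $g$ is in
the domain of $q(H)$. By \eqref{e:H1},
$\langle f,Lg\rangle=n\langle p(H)f,q(H)g\rangle$. The Cauchy--Schwarz inequality and
\eqref{e:multiplier} yield
$$
 \langle f,Lg\rangle^2\le n\|p(H)f\|^2\cdot n\|q(H)g\|^2
 \le E_r(f)\bigl(n\|Hg\|^2+C_nr^2\,n\|H^2g\|^2\bigr).
$$
It remains to insert \eqref{e:H1} and \eqref{e:H2}.
\end{proof}

\section{Extended Laplacian and upper bound for $\la_k(\Gamma)$}\label{sec:upper}

For $x\in V_i$, let $W(x)$ be the union of the cells $V_j$ with $d(x_i,x_j)<\rho$,
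including $V_i$ itself. The relation $y\in W(x)$ is symmetric, and by the triangle
inequality
\begin{equation}\label{e:W}
 B_{\rho-2\ep}(x)\subset W(x)\subset B_{\rho+2\ep}(x).
\end{equation}
Both radii lie in $[\rho/3,2\rho]$, so \eqref{e:jacobian} applies to these balls.

\begin{definition}
The \emph{extended Laplacian} $A\colon L^2(M)\to L^2(M)$ is given by
$$
 Af(x)=2\kappa\int_{W(x)}\bigl(f(x)-f(y)\bigr)\,dy .
$$
\end{definition}

This operator is bounded and self-adjoint, with the quadratic form
$$
 Q(f)=\langle Af,f\rangle=\kappa\int_M\int_{W(x)}|f(x)-f(y)|^2\,dy\,dx .
$$
On step functions it is exactly $-\Delta_\Gamma$. Hence it preserves both $L^2(X)$ and
$L^2(X)^\perp$. A function $h\perp L^2(X)$ has zero integral over every cell, so
$Ah(x)=2\kappa\vol(W(x))\,h(x)$. By \eqref{e:W} and \eqref{e:jacobian}, there is
$b=b(n)>0$ such that
\begin{equation}\label{e:degree}
 Q(h)\ge b\rho^{-2}\|h\|^2\qquad\text{for all }h\perp L^2(X).
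\end{equation}
In the other direction, every $f\in L^2(M)$ satisfies
\begin{equation}\label{e:bounded}
 Q(f)\le4\kappa\int_M\vol(W(x))f(x)^2\,dx\le C_n\rho^{-2}\|f\|^2 .
\end{equation}

\begin{lemma}\label{l:Q}
Let $f\in L^2(M)$ and $g\in C^\infty(M)$. Then
\begin{enumerate}
\item $Q(g)\le(1+C_n\sigma)\|dg\|^2$;
\item $\langle f,Lg\rangle^2\le
 Q(f)\bigl((1+C_n\sigma)\|dg\|^2+C_n\rho^2\|Lg\|^2\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute $y=\exp_xw$ in the formula for $Q$. By \eqref{e:W} and \eqref{e:jacobian},
\begin{align*}
 Q(g)&\le(1+2\ep/\rho)^{n+2}(1+C_nK\rho^2)\,E_{\rho+2\ep}(g),\\
 E_{\rho-2\ep}(f)&\le(1-2\ep/\rho)^{-n-2}(1+C_nK\rho^2)\,Q(f).
\end{align*}
Both coefficients are at most $1+C_n\sigma$ by \eqref{e:standing}. Now apply
Lemma~\ref{l:Er}.
\end{proof}

\begin{proposition}\label{p:upper}
There is $c_n\in(0,1)$ such that if $\rho^2\la_k<c_n$, then $k\le N$ and
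$$
 \la_k(\Gamma)\le(1+C_n\sigma)\la_k .
$$
\end{proposition}

\begin{proof}
The span of $f_1,\dots,f_k$ contains a unit vector $g$ orthogonal to all $u_j$ with
$j<k$. By Lemma~\ref{l:Q}(1), if $c_n$ is small enough,
$$
 Q(g)\le(1+C_n\sigma)\la_k<b\rho^{-2}.
$$
Write $g=u+h$ with $u\in L^2(X)$ and $h\perp L^2(X)$. Then $u$ is a combination of the
$u_j$ with $j\ge k$, and $u\ne0$ by \eqref{e:degree}. Hence $k\le N$, and
$$
 Q(g)=Q(u)+Q(h)\ge\la_k(\Gamma)\|u\|^2+b\rho^{-2}\|h\|^2
 \ge\min\{\la_k(\Gamma),b\rho^{-2}\}.
$$
Since $Q(g)<b\rho^{-2}$, we conclude that $\la_k(\Gamma)\le Q(g)$.
\end{proof}

\section{Poisson equation and lower bound for $\la_k(\Gamma)$}\label{sec:lower}

\begin{proposition}\label{p:lower}
For every $k\le N$,
$$
 \la_k(\Gamma)\ge\frac{\la_k}{1+C_n\sigma+C_n\rho^2\la_k}.
$$
\end{proposition}

\begin{proof}
The case $k=1$ is trivial, so assume that $\la_k>0$. The span of $u_1,\dots,u_k$ contains
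a unit vector $u$ orthogonal to $f_1,\dots,f_{k-1}$. Thus $Q(u)\le\la_k(\Gamma)$ and
$u=\sum_{j\ge k}a_jf_j$ with $\sum a_j^2=1$. We truncate the solution of $Lg=u$ to make
it smooth: for $l\ge k$, put
$$
 g=\sum_{j=k}^l\frac{a_j}{\la_j}f_j,\qquad s=\sum_{j=k}^la_j^2 .
$$
Then $\langle u,Lg\rangle=\|Lg\|^2=s$ and $\|dg\|^2\le s/\la_k$. By Lemma~\ref{l:Q}(2),
$$
 s^2\le\la_k(\Gamma)\Bigl(\frac{1+C_n\sigma}{\la_k}+C_n\rho^2\Bigr)s .
$$
As $l\to\infty$ we have $s\to1$, which gives the claim.
\end{proof}

\section{Proof of theorems and eigenfunction approximation}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $c_n$ be the constant of Proposition~\ref{p:upper}. If $\rho^2\la_k<c_n$, then
Propositions \ref{p:upper} and~\ref{p:lower} give $k\le N$ and
$$
 -C_n(\sigma+\rho^2\la_k)\la_k\le\la_k(\Gamma)-\la_k\le C_n\sigma\la_k ,
$$
which implies \eqref{e:main}. If $\rho^2\la_k\ge c_n$ and $k\le N$, then \eqref{e:bounded}
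gives $0\le\la_k(\Gamma)\le C_n\la_k$. This again implies \eqref{e:main}, because now
$\min\{1,\rho^2\la_k\}\ge c_n$. Finally, \eqref{e:uniform} and the uniform convergence
follow from \eqref{e:apriori}.
\end{proof}

For eigenfunctions we restate Lemma~\ref{l:Q} in terms of resolvents.

\begin{lemma}\label{l:resolvent}
The operator $(1+A)^{-1}-(1+L)^{-1}$ on $L^2(M)$ has norm at most $C_n(\sigma+\rho^2)$.
\end{lemma}

\begin{proof}
Let $h$ be a finite linear combination of the $f_j$ with $\|h\|=1$. Put $f=(1+A)^{-1}h$
and $g=(1+L)^{-1}h$. Then $g$ is smooth, $\|Lg\|\le1$, and the numbers
$$
 \alpha=\langle f,h\rangle=\|f\|^2+Q(f),\qquad
 \beta=\langle g,h\rangle=\|g\|^2+\|dg\|^2
$$
lie in $(0,1]$. The Cauchy--Schwarz inequality and the two parts of Lemma~\ref{l:Q} give
\begin{align*}
 \beta^2&=\langle g,(1+A)f\rangle^2\le\alpha\bigl(\|g\|^2+Q(g)\bigr)
 \le(1+C_n\sigma)\alpha\beta,\\
 \alpha^2&=\bigl(\langle f,g\rangle+\langle f,Lg\rangle\bigr)^2
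 \le\alpha\bigl((1+C_n\sigma)\beta+C_n\rho^2\bigr).
\end{align*}
Hence $|\alpha-\beta|\le C_n(\sigma+\rho^2)$. The operator in question is bounded and
self-adjoint, its quadratic form at $h$ equals $\alpha-\beta$, and such $h$ are dense in
the unit sphere. This bounds its norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eigenfunction}]
We use the usual residual argument, cf.\ \cite{DK}. Put $\eta=\ep/\rho+\rho^2$. By
Theorem~\ref{t:main} and \eqref{e:apriori}, a suitable constant in the hypothesis ensures
that $k+1\le N$ and $|\la_j(\Gamma)-\la_j|<\delta/2$ for $j\le k+1$. Then
$\la=\la_k(\Gamma)$ is simple, $\la\le C_{\M,k}$, and $|\la_j-\la|\ge\delta/2$ for all
$j\ne k$. For these $j$,
$$
 \Bigl|\frac1{1+\la_j}-\frac1{1+\la}\Bigr|
 \ge\frac{\delta/2}{(1+\la)(1+\la+\delta/2)}\ge C_{\M,k}^{-1}\delta .
$$
Write $u_k=\sum a_jf_j$, with the sign chosen so that $a_k\ge0$. Since $Au_k=\la u_k$,
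Lemma~\ref{l:resolvent} gives
$$
 \sum_j\Bigl(\frac1{1+\la_j}-\frac1{1+\la}\Bigr)^2a_j^2\le C_{\M,k}\,\eta^2 .
$$
Therefore
$\|u_k-f_k\|^2=2(1-a_k)\le2\sum_{j\ne k}a_j^2\le C_{\M,k}\,\delta^{-2}\eta^2$.
\end{proof}

\begin{remark}\label{r:PI}
Theorem~2 of \cite{BIK} bounds $\|Pf_k-u_k\|$ and $\|Iu_k-f_k\|$ by
$C_{\M,k}\delta^{-1}(\ep/\rho+\rho)$, where $P$ and $I$ are the discretization and
interpolation maps. Both bounds follow from Theorem~\ref{t:eigenfunction}. The map $P$
averages over cells, so it is the orthogonal projection onto $L^2(X)$, and
$\|Pf_k-u_k\|\le\|f_k-u_k\|$. The value $Iu(x)$ is the mean of the step function $u$ with
respect to the probability density proportional to
$\max\{(\rho-2\ep)^2-d(x,\cdot)^2,0\}$. This density vanishes outside $W(x)$ and is at
most $C_n\rho^{-n}$ by \eqref{e:jacobian}. So Jensen's inequality gives
$\|Iu_k-u_k\|^2\le C_n\rho^2Q(u_k)\le C_{\M,k}\rho^2$.
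\end{remark}

\end{document}
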